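# Characterizing Learnable Long-term Fairness in Dynamic Resource Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller shares resources over $T$ timeslots, sees the agents' utilities only after allocating, and is judged by a fairness function of the time-averaged utilities. Vanishing regret is impossible in general, and known guarantees for $\alpha$-fairness either limit how utilities vary or lose a constant factor. We determine when neither concession is needed, for agents with concave utilities of their own allocations. With at least three agents, a smooth increasing objective admits vanishing regret over every polymatroid exactly in two cases, up to an increasing transformation. Either it is linear, or it is weighted $\alpha$-fair with $0<\alpha\le1$ and each utility changes over time only by a multiplicative gain. The gains may be adversarial, and an efficient policy attains regret $O(1/\sqrt T)$. For linear utilities and each $\alpha$, we also identify all polytopes over which regret can vanish. Finally, we settle a question of Even-Dar, Kleinberg, Mannor and Mansour for continuous, monotone, coercive costs: the learnable global costs are exactly the monotone transformations of norms.

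## 1 Introduction

Fairness criteria govern how networks divide bandwidth, how base stations schedule users, and how servers share load. The most common is $\alpha$-fairness [1, 2], which ranges from total utility ($\alpha=0$) through proportional fairness ($\alpha=1$) to max-min fairness ($\alpha\to\infty$). In a running system, channels and demands change unpredictably, and agents care about the service they accumulate.

Si Salem, Iosifidis and Neglia [3] formalized this goal as *horizon-fairness*. They showed that an unrestricted adversary can prevent vanishing regret, and they recovered it by bounding the perturbations of the utilities. Their bounds exclude, for example, a permanent change at mid-horizon. Sinha et al. [4] allowed arbitrary changes for $\alpha<1$, but approached the benchmark only within a factor $(1-\alpha)^{-(1-\alpha)}$. Behind both works lies a problem left open by Even-Dar et al. [5] and recalled in [3]: which functions of cumulative payoffs admit vanishing regret?

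### 1.1 Contributions

A policy chooses $x_t$ from a set $\mathcal X$ and then observes the utility functions $u_t=(u_{t,1},\dots,u_{t,n})$. Its *fairness regret* for an objective $F$ is

$$
\mathfrak R_T=\sup_{u_1,\dots,u_T}\Big\{\max_{x\in\mathcal X}F\Big(\frac1T\sum_{t=1}^Tu_t(x)\Big)-F\Big(\frac1T\sum_{t=1}^Tu_t(x_t)\Big)\Big\}.\tag{1}
$$

We ask when this regret can vanish with no limit on the variation of the utilities.

Theorem 1 classifies the objectives and utility families for which it can vanish over every polymatroid. The objective is not assumed to be concave, separable or homogeneous. Learnability alone forces it to be weighted $\alpha$-fair with $\alpha\in[0,1]$, up to an increasing transformation. Theorem 2 then classifies the polytopes. For $0<\alpha<1$, regret can vanish exactly when the support function of $\mathcal X$ is submodular. For $\alpha>1$, it can vanish only if the agents do not compete.

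The positive results rest on a new inequality, Theorem 3. Allocating fairly in each slot, with knowledge of that slot only, is at least as fair over the horizon as the best static allocation. An online policy can imitate such allocations, which gives regret $O(1/\sqrt T)$ (Theorem 4). For job scheduling, this reduces the approximation factor of [4] to one for every $\alpha\in(0,1)$.

Theorem 5 concerns the load-balancing model of [5]. Norms were known to be learnable there. We prove that no other continuous, monotone, coercive cost is, apart from their monotone transformations.

### 1.2 Outline of Paper

Section 2 reviews earlier work and Section 3 fixes definitions. Section 4 states the characterizations and the policy. Section 5 treats global costs, Section 6 applies the results, and Section 7 concludes. All proofs are in the appendices.

## 2 Literature Review

### 2.1 Fairness in Resource Allocation

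The $\alpha$-fair family is classically obtained by assuming separability and scale invariance [1, 6]. We derive both properties from learnability, and then solve the same kind of functional equation. Polymatroids are standard capacity regions [7]. The larger class in Theorem 2 corresponds to the *polybasic polyhedra* of Fujishige et al. [8], who related edges with two nonzero coordinates to submodular support functions. We also use Topkis's lattice arguments [9], and Choquet's observation that homogeneous submodular functions are subadditive [10].

### 2.2 Fairness in Dynamic Resource Allocation

The closest works are [3] and [4]. Both allow utilities more general than ours, and both prove impossibility results in that generality. These results do not say which particular systems are learnable.

Another line of work reveals each request before it is served and compares with the best dynamic allocation. It includes competitive ratios for power means [11], minimax optimality of water-filling [12], and regret bounds under stochastic input [13]. Its information structure and benchmark differ from (1). Table 1 lists the results that use a static benchmark.

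**Table 1.** Guarantees for functions of time-averaged payoffs.

| Paper | Objective | Variation of input | Result |
|---|---|---|---|
| [3] | $\alpha$-fair | Restricted | Vanishing regret |
| [4] | $\alpha$-fair, $\alpha<1$ | Arbitrary | Approximate regret |
| [5, 14, 15] | Norm costs | Arbitrary | Vanishing regret |
| This work | Smooth welfare; monotone costs | Arbitrary | Necessary and sufficient conditions |

### 2.3 Online Learning

Even-Dar et al. [5] used Blackwell approachability to obtain vanishing regret when the cost is convex and its optimal static value is concave in the losses. This covers all norms [14, 15]. The corresponding condition for rewards does not explain our results. Already on the simplex, the optimal $\alpha$-fair value is not quasi-convex in the gains when $1/2<\alpha<1$.

Bernstein and Shimkin [16] and Mannor, Perchet and Stoltz [17] showed how to approach the convex hull of the outcomes of a response map. Our policy adapts the algorithm of [16]. What is new is that this convex hull meets the exact fairness benchmark. Two-phase adversaries, which we also use, appear in [3, 17, 18].

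## 3 Online Fairness: Definitions and Background

### 3.1 Static Fairness

There are $n\ge2$ agents. Products, quotients, powers and inequalities of vectors are coordinatewise, as are the maximum $\vee$ and the minimum $\wedge$. A dot denotes the inner product, $\mathbf 1$ is the all-ones vector, and $e_i$ is the $i$-th unit vector.

**Definition 1.** A *welfare function* is a $C^1$ function $F$ on $\mathbb R^n_{>0}$ with positive partial derivatives. On the boundary we set $F(y)=\inf_{\eta>0}F(y+\eta\mathbf 1)\in[-\infty,\infty)$. This extension is nondecreasing and upper semicontinuous.

**Definition 2.** For $\alpha\ge0$ and positive weights $w$ summing to one, the *weighted $\alpha$-fair function* is $F_{w,\alpha}(y)=\sum_iw_if_\alpha(y_i)$. Here $f_\alpha(s)=(s^{1-\alpha}-1)/(1-\alpha)$ for $\alpha\ne1$, and $f_1=\log$.

**Definition 3.** A compact set $\mathcal X\subset\mathbb R^n_{\ge0}$ is *submodular* if its support function $h(q)=\max_{x\in\mathcal X}q\cdot x$ satisfies
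$$h(q\vee q')+h(q\wedge q')\le h(q)+h(q')\qquad\text{for all }q,q'\ge0.$$

A *polymatroid* is a set $\{x\ge0:\sum_{i\in S}x_i\le\rho(S)\text{ for all }S\}$, where $\rho$ is a nondecreasing submodular set function with $\rho(\emptyset)=0$. Polymatroids are submodular, because the greedy algorithm gives $h(q)=\int_0^\infty\rho(\{i:q_i>s\})\,ds$.

### 3.2 Online Policies and Performance Metric

As in [3], a policy is a sequence of deterministic maps from past allocations and utility functions to the next allocation. Its regret *vanishes* if $\limsup_T\mathfrak R_T\le0$. Our impossibility results allow the policy to know $T$ and all parameters of the model.

## 4 Learnability and the Online Response-Fair (ORF) Policy

Section 4.1 describes the adversary and characterizes the learnable instances. Section 4.2 gives the policy.

### 4.1 Adversarial Model and Characterization Results

A *shape* is a concave $C^1$ function $g:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $g(0)=0$ and $g'>0$. Each agent $i$ has a finite nonempty family $\mathcal G_i$ of shapes. We assume the following.

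- **(A1)** The set $\mathcal X\subset\mathbb R^n_{\ge0}$ is compact and convex, and contains a positive vector. It is down-closed: $0\le x'\le x\in\mathcal X$ implies $x'\in\mathcal X$.
- **(A2)** The utilities are $u_{t,i}(x)=c_{t,i}\,g_{t,i}(x_i)$. The adversary chooses the shape $g_{t,i}\in\mathcal G_i$ and the *gain* $c_{t,i}\in[0,c_{\max}]$.
- **(A3)** The average gain $\bar c=\frac1T\sum_tc_t$ satisfies $\bar c\ge\delta\mathbf 1$.

Assumption (A3) plays the role of the lower bound on benchmark utilities in [3]. Nothing limits the number, size or timing of changes.

**Definition 4.** An instance $(F,(\mathcal G_i)_i,\mathcal X)$ is *learnable* if, for all $0<\delta<c_{\max}$, some policy has vanishing regret against all sequences satisfying (A2) and (A3).

**Theorem 1.** *Let $n\ge3$ and let $F$ be a welfare function. The instance is learnable for every polymatroid satisfying (A1) if and only if $F=H\circ F_{w,\alpha}$ on $\mathbb R^n_{>0}$, for some weights $w$ and some continuous strictly increasing $H$, and either*

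1. *$\alpha=0$, or*
2. *$0<\alpha\le1$ and, for each $i$, the shapes in $\mathcal G_i$ are proportional to one another.*

Appendix B contains the proof. We test $F$ on polymatroids in which two agents can exchange only a small amount. Their marginal rate of substitution must then depend on the ratio of their utilities alone.

The next result fixes the objective and varies the allocation set. A box $\prod_i[0,b_i]$ involves no competition and is always learnable, so we exclude it.

**Theorem 2.** *Let the utilities be $u_{t,i}(x)=c_{t,i}x_i$. Let $\mathcal X$ be a polytope that satisfies (A1) and is not a box. Then $F_{w,\alpha}$ is learnable over $\mathcal X$ if and only if either $\alpha\in\{0,1\}$, or $0<\alpha<1$ and $\mathcal X$ is submodular.*

Appendix C contains the proof. For $0<\alpha<1$, the obstruction is an efficient edge of $\mathcal X$ along which three or more agents' allocations change together.

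### 4.2 ORF Policy

The two endpoints are easy on every set satisfying (A1). For $\alpha=0$, online gradient ascent has vanishing regret [19]. For $\alpha=1$ and one shape $g_i$ per agent, the optimal static allocation maximizes $\sum_iw_i\log g_i(x_i)$. It does not depend on the gains, so playing it gives zero regret.

Now let $0<\alpha<1$, with one shape per agent, and write $g(x)=(g_i(x_i))_i$. For $c\ge0$, let $r(c)$ be the maximizer of $F_{w,\alpha}$ over the convex set $\{c\,g(x):x\in\mathcal X\}$. This is the fair utility vector for a single slot with gains $c$.

**Theorem 3.** *If $\mathcal X$ satisfies (A1) and is submodular, then for all $c_1,\dots,c_T\ge0$,*
$$
F_{w,\alpha}\Big(\frac1T\sum_{t=1}^Tr(c_t)\Big)\ \ge\ \max_{x\in\mathcal X}F_{w,\alpha}\big(\bar c\,g(x)\big).\tag{2}
$$

Appendix D contains the proof. Jensen's inequality does not suffice, since the right side need not be convex in $\bar c$. We construct a convex function that lies above the optimal power mean and below a linear valuation of $r$.

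A policy cannot aim at $r(c_t)$, because it does not know $c_t$. Algorithm 1 instead generates virtual gains $\tilde c_t$ and keeps two vectors of queues. The first keeps the virtual gains from falling behind the true ones. The second keeps the true utilities from falling behind the fair utilities for the virtual gains.

> **Algorithm 1: ORF policy**
>
> Set $P=Q=0\in\mathbb R^n$. For $t=1,2,\dots$:
>
> 1. Find a saddle point $(x_t,\tilde c_t)$ of $L(x,c)=\sum_ic_i\big(P_i-Q_ig_i(x_i)\big)$, minimizing over $x\in\mathcal X$ and maximizing over $c\in[0,c_{\max}]^n$.
> 2. Allocate $x_t$ and observe $c_t$.
> 3. Update $P\leftarrow[P+c_t-\tilde c_t]_+$ and $Q\leftarrow[Q+r(\tilde c_t)-c_t\,g(x_t)]_+$.

Each slot requires one convex-concave problem and one static fair allocation, both in $O(n)$ variables. The policy uses neither $T$ nor $\delta$. We state its guarantee in units where $c_{\max}=1$ and $\max_{x\in\mathcal X}g_i(x_i)=1$. Changing to these units only changes the weights and applies a positive affine map to the objective.

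**Theorem 4.** *Let $0<\alpha<1$, let each agent have one shape, and let $\mathcal X$ be submodular. Under (A1)–(A3), ORF satisfies, for every $T$,*
$$
\mathfrak R_T\le\frac1{1-\alpha}\min\Big\{\frac{5n}{\delta\sqrt T},\ \ 2\Big(\frac{2n}T\Big)^{(1-\alpha)/2}\Big\}.
$$
*The second bound holds without (A3).*

Appendix E contains the proof. The queues grow at most as $\sqrt T$, and Theorem 3 applies to the virtual gains.

## 5 Extension to Global Costs

In the model of [5], a policy splits a job according to a point $x_t$ of the probability simplex $\Delta$. It then observes losses $\ell_t\in[0,\ell_{\max}]^n$. Its regret for a cost $C$ is the supremum, over loss sequences, of
$$
C\Big(\frac1T\sum_tx_t\ell_t\Big)-C^\star\Big(\frac1T\sum_t\ell_t\Big),\qquad\text{where } C^\star(\ell)=\min_{x\in\Delta}C(x\ell).
$$
We call $C$ *learnable* if this regret can vanish for every $\ell_{\max}$. A single value of $\ell_{\max}$ could not constrain $C$ at unreachable loads. For homogeneous costs, the definition agrees with the usual choice $\ell_{\max}=1$.

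**Theorem 5.** *Let $C:\mathbb R^n_{\ge0}\to\mathbb R$ be continuous and nondecreasing, with bounded sublevel sets. Then $C$ is learnable if and only if $C=H\circ N$ for a monotone norm $N$ and a continuous nondecreasing $H$.*

Appendix F contains the proof. Sufficiency is known. For necessity, small perturbations let the adversary steer any no-regret policy to a chosen efficient point in the convex hull of a sublevel set. This forces the sublevel sets to be convex and to be dilates of one another. Thus, in this class, the sufficient condition of [5] is also necessary up to a monotone transformation.

## 6 Application

**Scheduling.** Suppose that server $k$ serves agent $i$ at a fixed rate $a_{ik}$, and that the value of service varies arbitrarily. The rate region has support function $\sum_k\max_ia_{ik}q_i$, which is submodular. Unless the region is a box, $\alpha$-fairness is therefore learnable exactly when $\alpha\le1$. With one server, this is the job scheduling problem of [4].

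**Partitioned caches.** Suppose that tenants divide a cache, possibly subject to individual caps. Let $g_i$ be tenant $i$'s hit ratio as a function of its space, and let $c_{t,i}$ be its request volume. If each $g_i$ is a fixed shape, Theorem 4 covers arbitrary volumes. Changes in popularity can alter the shape itself. Theorem 1 shows that, for every $\alpha>0$, they can destroy learnability under suitable capacities and caps.

**Routing.** Suppose that flow 1 crosses two unit links, which it shares with flows 2 and 3 respectively. The region $\{x\ge0:x_1+x_2\le1,\ x_1+x_3\le1\}$ has an efficient edge from $(1,0,0)$ to $(0,1,1)$. By Appendix C, only $\alpha=0$ and $\alpha=1$ are learnable.

## 7 Conclusion and Future Work

Exact long-term $\alpha$-fairness is attainable under arbitrary gains for $\alpha\le1$ on submodular allocation sets. Theorems 1 and 2 show why the conditions on the objective, the utilities and the set are each needed.

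Several questions remain open. We have not classified all welfare functions for a single fixed allocation set, or for two agents. Utilities that depend on several coordinates, as in the shared caches of [3], lie outside our model. We also do not know whether the rate in Theorem 4 is optimal.

## References

[1] A. B. Atkinson. On the measurement of inequality. *J. Economic Theory*, 1970.

[2] J. Mo and J. Walrand. Fair end-to-end window-based congestion control. *IEEE/ACM Trans. Networking*, 2000.

[3] T. Si Salem, G. Iosifidis and G. Neglia. Enabling long-term fairness in dynamic resource allocation. *POMACS* 6(3), 2022.

[4] A. Sinha, A. Joshi, R. Bhattacharjee, C. Musco and M. Hajiesmaili. No-regret algorithms for fair resource allocation. *NeurIPS*, 2023.

[5] E. Even-Dar, R. Kleinberg, S. Mannor and Y. Mansour. Online learning for global cost functions. *COLT*, 2009.

[6] A. Burk (Bergson). Real income, expenditure proportionality, and Frisch's "New methods of measuring marginal utility". *Review of Economic Studies*, 1936.

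[7] D. Tse and S. Hanly. Multiaccess fading channels, Part I. *IEEE Trans. Information Theory*, 1998.

[8] S. Fujishige, K. Makino, T. Takabatake and K. Kashiwabara. Polybasic polyhedra: structure of polyhedra with edge vectors of support size at most 2. *Discrete Mathematics*, 2004.

[9] D. Topkis. Minimizing a submodular function on a lattice. *Operations Research*, 1978.

[10] G. Choquet. Theory of capacities. *Annales de l'Institut Fourier*, 1954.

[11] Z. Huang, C. S. Lee, X. Shu and Z. Wang. The long arm of Nashian allocation in online $p$-mean welfare maximization. arXiv:2504.13430, 2025.

[12] S. Banerjee, R. N. Deo-Campo Vuong and R. Kleinberg. Water-filling is universally minimax optimal. arXiv:2603.26893, 2026.

[13] Z. Yang, R. Kumar and C. Kroer. Online generalized-mean welfare maximization: achieving near-optimal regret from samples. arXiv:2602.10469, 2026.

[14] A. Rakhlin, K. Sridharan and A. Tewari. Online learning: beyond regret. *COLT*, 2011.

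[15] J. Kwon. Refined approachability algorithms and application to regret minimization with global costs. arXiv:2009.03831, 2020.

[16] A. Bernstein and N. Shimkin. Response-based approachability with applications to generalized no-regret problems. *JMLR*, 2015.

[17] S. Mannor, V. Perchet and G. Stoltz. Approachability in unknown games: online learning meets multi-objective optimization. *COLT*, 2014.

[18] S. Mannor, J. Tsitsiklis and J. Y. Yu. Online learning with sample path constraints. *JMLR*, 2009.

[19] M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. *ICML*, 2003.

[20] K. Arrow, E. Barankin and D. Blackwell. Admissible points of convex sets. *Contributions to the Theory of Games II*, 1953.

## Appendix A. Technical Lemmas and Definitions

### A.1 The Static Problem

Throughout the appendices, $p=1-\alpha$. Consider linear utilities with $\alpha>0$ and gains $c>0$. The maximizer $x(c)$ of $F_{w,\alpha}(cx)$ over $\mathcal X$ is unique by strict concavity. It is positive because $f_\alpha'(0^+)=\infty$, and it is unchanged when $c$ is multiplied by a positive scalar. By first-order optimality, a positive $x\in\mathcal X$ equals $x(c)$ if and only if
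$$
q\cdot x=h(q),\qquad\text{where } q=w\,c^p\,x^{-\alpha}.\tag{3}
$$

For $0<\alpha<1$, define
$$W(y)=\sum_iw_iy_i^p,\qquad\Phi(c)=\max_{x\in\mathcal X}W(cx),$$
so that $F_{w,\alpha}=(W-1)/p$. The function $\Phi$ is nondecreasing and homogeneous of degree $p$. By the maximum theorem, $r$ and $\Phi$ are continuous for $c\ge0$, and $x(c)$ is continuous for $c>0$. By Danskin's theorem, $\Phi$ is $C^1$ for $c>0$, with
$$
\partial_i\Phi(c)=p\,w_i\,c_i^{-\alpha}x_i(c)^p.\tag{4}
$$

### A.2 A Two-Phase Test

A *profile* is a vector of utility functions of the form in (A2), with arbitrary nonnegative gains.

**Lemma 1.** *Suppose the instance is learnable. Let $u,v$ be profiles, with $u$ having positive gains. Then there are a maximizer $y$ of $F\circ u$ over $\mathcal X$ and a point $y'\in\mathcal X$ such that*
$$F\big(u(y)+v(y')\big)\ge\max_{x\in\mathcal X}F\big(u(x)+v(x)\big).$$

*Proof.* For even $T$, consider two sequences that both use $2u$ in the first half. In the second half, one uses zero gains and the other uses $2v$. Both are admissible for suitable $\delta$ and $c_{\max}$.

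Let $y_T$ be the policy's average allocation in the common first half. Let $y_T'$ be its average in the second half of the second sequence. By concavity, its time-averaged utilities are at most $u(y_T)$ and $u(y_T)+v(y'_T)$, respectively. Take a limit point of $(y_T,y'_T)$. Vanishing regret, monotonicity and upper semicontinuity give both claims. ∎

### A.3 Preservation of Submodularity

**Lemma 2.** *Let $\mathcal X$ satisfy (A1) and be submodular. Let $\varphi_1,\dots,\varphi_n$ be continuous, concave and nondecreasing. Then $G(\lambda)=\max_{x\in\mathcal X}\sum_i\lambda_i\varphi_i(x_i)$ is submodular on $\mathbb R^n_{\ge0}$.*

*Proof.* Choose $b$ with $\mathcal X\subset[0,b]^n$, and put $k_i(\lambda,q)=\max_{0\le s\le b}(\lambda\varphi_i(s)-qs)$. The minimax theorem gives
$$
G(\lambda)=\max_{x\in\mathcal X,\ s\in[0,b]^n}\ \inf_{q\ge0}\Big[\sum_i\lambda_i\varphi_i(s_i)+q\cdot(x-s)\Big]=\inf_{q\ge0}J(\lambda,q),
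$$
where $J(\lambda,q)=h(q)+\sum_ik_i(\lambda_i,q_i)$.

Each $k_i$ is submodular. To see this, take scalars $\lambda\ge\lambda'$ and $q\le q'$, and let $s,s'$ attain $k_i(\lambda,q')$ and $k_i(\lambda',q)$. Use $s\vee s'$ in $k_i(\lambda,q)$ and $s\wedge s'$ in $k_i(\lambda',q')$. The rearrangement inequality gives
$$k_i(\lambda,q)+k_i(\lambda',q')\ge k_i(\lambda,q')+k_i(\lambda',q).$$

Hence $J$ is jointly submodular, and for all nonnegative vectors $\lambda,\lambda',q,q'$,
$$
G(\lambda\vee\lambda')+G(\lambda\wedge\lambda')\le J(\lambda\vee\lambda',q\vee q')+J(\lambda\wedge\lambda',q\wedge q')\le J(\lambda,q)+J(\lambda',q').
$$
Take the infimum over $q$ and $q'$. ∎

We use two consequences for submodular $\mathcal X$.

First, for fixed shapes, the set $g(\mathcal X)$ is submodular. It also satisfies (A1): it is down-closed by continuity of the shapes, and then convex by their concavity. Replacing $\mathcal X$ by $g(\mathcal X)$ therefore reduces static questions to linear utilities.

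Second, for $0<\alpha<1$, taking $\varphi_i(s)=s^p$ and $\lambda_i=w_ic_i^p$ shows that $\Phi$ is submodular. By (4),
$$
x_i(c)\text{ is nonincreasing in }c_j\text{ for all }j\ne i.\tag{5}
$$

## Appendix B. Proof of Theorem 1

**Sufficiency.** Proportional shapes reduce to one shape by absorbing the constants into the gains. Section 4.2 then gives vanishing regret for $F_{w,\alpha}$; the proof of Theorem 4 does not use Theorems 1 or 2. By (A1)–(A3), the benchmark values lie in a compact subset of the open interval $F_{w,\alpha}(\mathbb R^n_{>0})$. The function $H$ is increasing, and uniformly continuous near this subset. So the regret for $F$ vanishes too.

**Necessity.** Assume that the instance is learnable over every polymatroid.

*Step 1: a forbidden sign pattern.* Fix agents $i\ne j$, a point $x^0>0$, and profiles $u,v$ as in Lemma 1. Define the levels and slopes
$$
a=u(x^0),\qquad A=a+v(x^0),\qquad b_k=u_k'(x_k^0),\qquad B_k=b_k+v_k'(x^0_k).
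$$
Write $D_a(b)=\partial_iF(a)\,b_i-\partial_jF(a)\,b_j$. We claim that
$$
D_a(b)>0,\quad D_A(b)<0,\quad D_A(B)<0\qquad\text{cannot all hold.}\tag{6}
$$

Suppose they do. For $0<\varepsilon<\min(x^0_i,x^0_j)$, take the polymatroid defined by $x\ge0$ and
$$
x_i\le x_i^0+\varepsilon,\qquad x_j\le x_j^0+\varepsilon,\qquad x_i+x_j\le x_i^0+x_j^0,\qquad x_k\le x_k^0\ \ (k\ne i,j).
$$
Its maximal points are $x^\sigma=x^0+\varepsilon\sigma(e_i-e_j)$ for $\sigma\in[-1,1]$. Since $D_a(b)>0$, the unique maximizer of $F\circ u$ is $x^1$ when $\varepsilon$ is small.

Put $\beta=-D_A(b)>0$ and $\beta'=-D_A(B)>0$. Uniformly in $\sigma$,
$$
F\big(u(x^1)+v(x^\sigma)\big)=F(A)+\varepsilon\big(-\beta+\sigma(\beta-\beta')\big)+o(\varepsilon),
$$
whereas
$$
F\big(u(x^{-1})+v(x^{-1})\big)=F(A)+\varepsilon\beta'+o(\varepsilon).
$$
The second value exceeds the first by at least $2\varepsilon\min(\beta,\beta')+o(\varepsilon)$. This contradicts Lemma 1 and proves (6).

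*Step 2: marginal rates depend only on ratios.* For any shape $g$, the continuous function $g'(s)/g(s)$ tends to infinity at zero and is at most $1/s$. It therefore takes every positive value.

Fix one shape per agent, and let $\kappa>0$. Choose $x^0$ so that this logarithmic derivative equals $1$ for agent $i$ and $\kappa$ for agent $j$. Any levels $0<a\le A$ can be realized by choosing the gains. Then $(b_i,b_j)=(a_i,\kappa a_j)$ and $(B_i,B_j)=(A_i,\kappa A_j)$.

Let $m=\partial_iF/\partial_jF$, $s=a_i/a_j$ and $s'=A_i/A_j$. By (6), no $\kappa$ satisfies $m(a)s>\kappa>m(A)\max(s,s')$. Together with the same statement for $i$ and $j$ exchanged, this gives
$$
m(A)\min(s,s')\le m(a)\,s\le m(A)\max(s,s').\tag{7}
$$

If $s=s'$, then $m(a)=m(A)$. Any two positive vectors with the same ratio have a common upper bound with that ratio. Hence $m(a)=m_{ij}(a_i/a_j)$ for a positive continuous function $m_{ij}$. Taking $s<s'$ in (7) shows that $m_{ij}(s)$ is nonincreasing and that $s\,m_{ij}(s)$ is nondecreasing.

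*Step 3: the objective.* For distinct $i,j,k$ and all $s,s'>0$, we have
$$m_{ik}(ss')=m_{ij}(s)\,m_{jk}(s').$$
Setting either argument to one shows that the three functions agree after each is divided by its value at one. The common function is continuous and multiplicative, so it equals $s^{-\alpha}$. Since this holds for every ordered triple, $\alpha$ is the same for all pairs. Step 2 gives $\alpha\in[0,1]$.

Let $w$ be proportional to $\nabla F(\mathbf 1)$, so that $m_{ij}(s)=(w_i/w_j)s^{-\alpha}$. In the coordinates $z_i=f_\alpha(y_i)$, the domain is a product of open intervals, and the gradient of $F$ is a positive multiple of $w$. Thus $F$ is constant on each convex slice $\{w\cdot z=\text{const}\}$, and strictly increasing across slices. This proves $F=H\circ F_{w,\alpha}$.

*Step 4: the shapes.* Suppose that $\alpha>0$ and that $g,\tilde g\in\mathcal G_i$ are not proportional. Their logarithmic derivatives differ at some $x^0_i>0$. Call these values $k$ and $\tilde k$, with $k>\tilde k$.

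Choose $u$ with shape $g$ for agent $i$ and with $u(x^0)=\mathbf 1$. Let $v$ agree with $u$, except that $v_i$ has shape $\tilde g$ and $v_i(x_i^0)=k/\tilde k$. Then $B=2b$ and $b_i=k$. For any $j\ne i$ we have $A_i>2=A_j$, so $m(A)<m(a)$.

The slope $b_j$ is the logarithmic derivative of agent $j$'s shape at $x_j^0$. We can therefore choose $x^0_j$ so that $m(A)k<b_j<m(a)k$. This contradicts (6). ∎

## Appendix C. Proof of Theorem 2

Sufficiency follows from Section 4.2. For necessity, assume that $F=F_{w,\alpha}$ is learnable, with $\alpha\notin\{0,1\}$.

**A necessary inequality.** Let $c,c'>0$ and $\theta=\nabla F(c'x(c'))$. Apply Lemma 1 with gains $\eta c$ and $c'$, so that $y=x(c)$. By concavity and (3), the left side in that lemma is at most
$$F(c'x(c'))+\eta\,\theta\cdot(c\,x(c)).$$
Evaluating the right side at $x(c')$ gives
$$F(c'x(c'))+\eta\,\theta\cdot(c\,x(c'))+o(\eta).$$
Letting $\eta\to0$, we obtain
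$$
\sum_i\theta_ic_i\big(x_i(c)-x_i(c')\big)\ge0.\tag{8}
$$

**The case $\alpha>1$.** Since $\mathcal X$ is not a box, there are an agent $i$ and a positive $y\in\mathcal X$ with $y_i>x_i(\mathbf 1)$. Let $c=\mathbf 1$, and let $c'$ equal $\mathbf 1$ except that $c_i'=\varepsilon<1$. Optimality of $x(c')$ gives
$$
w_i\,x_i(c')^{1-\alpha}\le w_iy_i^{1-\alpha}+\varepsilon^{\alpha-1}\sum_{k\ne i}w_ky_k^{1-\alpha}.
$$
Thus $x_i(c')>x_i(\mathbf 1)$ for small $\varepsilon$. The left side of (8) equals
$$
(\theta c')\cdot\big(x(\mathbf 1)-x(c')\big)+(1-\varepsilon)\,\theta_i\big(x_i(\mathbf 1)-x_i(c')\big).
$$
The first term is nonpositive by (3), and the second is negative. This is a contradiction.

**The case $0<\alpha<1$.** Let $E$ be an edge of $\mathcal X$ exposed by some $q>0$, with direction $d$. We show that $d$ has at most two nonzero coordinates.

Let $x^0$ lie in the relative interior of $E$. We may assume $x^0>0$. Otherwise, restrict $\mathcal X$ to the coordinates in the support of $x^0$. The restricted set still has $E$ as a positively exposed edge, and it is still learnable. Indeed, one can run the original policy with constant gain $\eta$ for the omitted agents. This changes the regret by $O(\eta^p)$, and $\eta$ can tend to zero slowly with $T$.

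Define $c'$ by $w(c')^p(x^0)^{-\alpha}=q$, so that $x(c')=x^0$. Let $c=c'z$ with $z$ near $\mathbf 1$. The normal vector (3) at $x(c)$ is near $q$, so it exposes a subset of $E$. Hence $x(c)=x^0+sd$ for some scalar $s$.

Put $\nu=qd$, and note that $\sum_i\nu_i=0$. By strict concavity along $E$, the sign of $s$ is the sign of $\sum_i\nu_iz_i^p$. Since $\theta c=qz$, inequality (8) gives
$$
\Big(\sum_i\nu_iz_i^p\Big)\Big(\sum_i\nu_iz_i\Big)\ge0\qquad\text{for all }z\text{ near }\mathbf 1.\tag{9}
$$

Suppose that $d$ has at least three nonzero coordinates. The quadratic form $\sum_i\nu_i\xi_i^2$ then has rank at least three, so it cannot vanish on a hyperplane. Choose $\xi$ with $\nu\cdot\xi=0$ and $K=\sum_i\nu_i\xi_i^2\ne0$. Choose $\zeta$ with $\nu\cdot\zeta=\alpha K/4$. For $z=\mathbf 1+\varepsilon\xi+\varepsilon^2\zeta$,
$$
\sum_i\nu_iz_i=\frac{\alpha K}4\varepsilon^2,\qquad\sum_i\nu_iz_i^p=-\frac{p\alpha K}4\varepsilon^2+O(\varepsilon^3).
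$$
This contradicts (9). So every positively exposed edge has a direction with one positive coordinate, one negative coordinate, and all others zero.

It remains to deduce submodularity, as in [8]. For almost every $q>0$, the ray $q+se_j$, $s\ge0$, exposes only vertices, except at finitely many points where it exposes an edge. At such a point, $\nabla h$ jumps along that edge by a vector $d$ with $d_j>0$. Therefore $d_i\le0$ for all $i\ne j$.

Thus $\partial_ih$ is nonincreasing along almost every such ray. Integrating in $q_i$ and using continuity shows that $h$ has decreasing differences in every pair of coordinates. On $\mathbb R^n_{\ge0}$, this is equivalent to submodularity. ∎

## Appendix D. Proof of Theorem 3

By Appendix A, we may assume linear utilities and, by continuity, positive gains. Let $R=\frac1T\sum_tr(c_t)>0$. We must prove $\Phi(\bar c)\le W(R)$.

**Step 1: normalization.** Put $\mu_i=w_iR_i^p/W(R)$, and let $x^0$ maximize $\sum_i\mu_i\log x_i$ over $\mathcal X$. Optimality gives $\sum_i\mu_ix_i/x^0_i\le1$ for all $x\in\mathcal X$.

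Replace allocations $x$ by $x/x^0$, gains $c$ by $cx^0/R$, and weights $w$ by $\mu$. This divides utility vectors by $R$ and the objective $W$ by the constant $W(R)$. It preserves optimality and submodularity. We may therefore assume
$$
R=\mathbf 1,\qquad\mathbf 1\in\mathcal X,\qquad h(w)=1.
$$
Then $\Phi(\mathbf 1)=1$, since $W(x)\le(w\cdot x)^p\le1$ on $\mathcal X$. The goal becomes $\Phi(\bar c)\le1$.

**Step 2: an exchange inequality.** We show that for every $c>0$,
$$
\sum_iw_ic_i\le\sum_iw_ic_ix_i(c)=w\cdot r(c).\tag{10}
$$
Write $x=x(c)$, $\zeta=c^px^{-\alpha}$ and $q=w\zeta$. For $s>0$, condition (3) and submodularity give
$$
q\cdot x+sw\cdot\mathbf 1=h(q)+h(sw)\ge h(q\vee sw)+h(q\wedge sw)\ge(q\vee sw)\cdot\mathbf 1+(q\wedge sw)\cdot x.
$$
Rearranging,
$$\sum_iw_i(\zeta_i-s)_+(x_i-1)\ge0.$$
Multiply by $s^{1/p-2}$ and integrate over $s>0$. Since $p<1$, the integral of $(\zeta_i-s)_+s^{1/p-2}$ is a finite positive constant times $\zeta_i^{1/p}=c_ix_i^{-\alpha/p}$. Hence
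$$\sum_iw_ic_i\,x_i^{-\alpha/p}(x_i-1)\ge0.$$
Finally, $x_i^{-\alpha/p}(x_i-1)\le x_i-1$ for every $x_i>0$. This proves (10).

**Step 3: an intermediate function.** For $c>0$, define
$$
\Gamma(c)=\frac\alpha p\int_0^\infty\big[\Phi(c\vee s\mathbf 1)-s^p\big]s^{-p}\,ds.
$$
The bracket is bounded and nonnegative, and it vanishes for $s\ge\max_ic_i$. So the integral is finite. A change of variable shows that $\Gamma$ is homogeneous of degree one.

The bracket is locally Lipschitz in $c$, uniformly in $s$. It is differentiable at $c$ unless $s$ is a coordinate of $c$. We may thus differentiate under the integral. Using (4) and rescaling $s$ by $c_i$,
$$
\partial_i\Gamma(c)=w_i\int_0^1x_i(c\vee sc_i\mathbf 1)^p\,\alpha s^{\alpha-1}\,ds.\tag{11}
$$
This derivative is continuous and homogeneous of degree zero. By (5), it is nonincreasing in $c_j$ for $j\ne i$.

**Step 4: two bounds on $\Gamma$.** We claim that
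$$
\Phi(c)^{1/p}\le\Gamma(c)\le w\cdot r(c).\tag{12}
$$
For the lower bound, put $M=\Phi(c)^{1/p}$. Since $\Phi(c\vee s\mathbf 1)\ge M^p$,
$$
\Gamma(c)\ge\frac\alpha p\int_0^M(M^ps^{-p}-1)\,ds=M.
$$
For the upper bound, the vector $c\vee sc_i\mathbf 1$ in (11) has the same $i$-th coordinate as $c$, and its other coordinates are no smaller. Hence $\partial_i\Gamma(c)\le w_ix_i(c)^p$ by (5). Euler's identity, the inequality $s^p\le ps+\alpha$, and (10) now give
$$
\Gamma(c)=\sum_ic_i\,\partial_i\Gamma(c)\le\sum_iw_ic_i\big(p\,x_i(c)+\alpha\big)\le w\cdot r(c).
$$

**Step 5: a linear minorant.** We claim that for all $c>0$,
$$
\Gamma(c)\ge\nabla\Gamma(\bar c)\cdot c.\tag{13}
$$
Follow the piecewise linear path $s\mapsto c\wedge s\bar c$. Along it, $\Gamma$ tends to zero as $s\to0$ and equals $\Gamma(c)$ for large $s$.

If $s\bar c_i<c_i$, the current point agrees with $s\bar c$ in coordinate $i$ and is no larger elsewhere. Step 3 then gives $\partial_i\Gamma(c\wedge s\bar c)\ge\partial_i\Gamma(s\bar c)=\partial_i\Gamma(\bar c)$. Therefore
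$$
\Gamma(c)=\int_0^\infty\sum_{i:\,s\bar c_i<c_i}\bar c_i\,\partial_i\Gamma(c\wedge s\bar c)\,ds\ge\sum_ic_i\,\partial_i\Gamma(\bar c).
$$

**Step 6: conclusion.** By (12), Euler's identity and (13),
$$
\Phi(\bar c)^{1/p}\le\Gamma(\bar c)=\frac1T\sum_t\nabla\Gamma(\bar c)\cdot c_t\le\frac1T\sum_t\Gamma(c_t)\le\frac1T\sum_tw\cdot r(c_t)=w\cdot R=1.\qquad∎
$$

## Appendix E. Proof of Theorem 4

**Queue bound.** Since $Q\ge0$, the function $L$ is convex in $x$ and linear in $c$. So a saddle point exists. Write $r(\tilde c_t)=\tilde c_t\,g(\tilde x_t)$ with $\tilde x_t\in\mathcal X$. The saddle point inequalities give
$$
P\cdot(c_t-\tilde c_t)+Q\cdot\big(r(\tilde c_t)-c_tg(x_t)\big)=L(x_t,c_t)-L(\tilde x_t,\tilde c_t)\le0.
$$
Each of the $2n$ increments lies in $[-1,1]$, and taking positive parts does not increase the Euclidean norm. After $T$ slots, therefore,
$$\|P\|_2^2+\|Q\|_2^2\le2nT.$$

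Put $\varepsilon=\sqrt{2n/T}$, and define
$$
\hat c=\frac1T\sum_t\tilde c_t,\qquad\hat R=\frac1T\sum_tr(\tilde c_t),\qquad R=\frac1T\sum_tc_tg(x_t).
$$
Each queue is at least the sum of its increments. Thus $\hat c\ge\bar c-P/T$ and $R\ge\hat R-Q/T$.

Define $\Phi$ using the set $g(\mathcal X)\subset[0,1]^n$, which contains every $e_i$. Theorem 3 gives $\Phi(\hat c)\le W(\hat R)$. Hence $p$ times the regret on this sequence is
$$
\Phi(\bar c)-W(R)\le\big[\Phi(\bar c)-\Phi(\hat c)\big]+\big[W(\hat R)-W(R)\big].\tag{14}
$$

**The second bound.** By subadditivity of $s\mapsto s^p$, each bracket in (14) is at most $\varepsilon^p$.

**The first bound.** If $\varepsilon>\delta/2$, then $5n/(\delta\sqrt T)>1\ge\Phi(\bar c)$, and there is nothing to prove. Otherwise $\hat c\ge(1-\varepsilon/\delta)\bar c\ge(\delta/2)\mathbf 1$. By homogeneity of $\Phi$, the first bracket is then at most $\varepsilon/\delta$.

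For $c\in(0,1]^n$, the vector $q$ in (3) satisfies
$$w_ic_i\,r_i(c)^{-\alpha}=q\cdot e_i\le h(q)=\Phi(c)\le1.$$
So $r_i(c)\ge(w_ic_i)^{1/\alpha}$, and by continuity this holds on all of $[0,1]^n$. Jensen's inequality gives $\hat R_i\ge(w_i\hat c_i)^{1/\alpha}$, and hence $w_i\hat R_i^{-\alpha}\le2/\delta$.

For $a>0$ and $b\ge0$, we have $a^p-b^p\le a^{-\alpha}(a-b)_+$. The second bracket is therefore at most
$$\frac2\delta\sum_i\frac{Q_i}T\le\frac{2\sqrt n\,\varepsilon}\delta.$$
The two brackets sum to at most $3\sqrt n\,\varepsilon/\delta\le5n/(\delta\sqrt T)$. ∎

## Appendix F. Proof of Theorem 5

**Sufficiency.** For every norm $N$, some policy has vanishing regret for the cost $N$. This follows from [5] and [14, Lemma 22]; see also [15, Section 4]. The same policy works for $H\circ N$, because $H$ is nondecreasing and uniformly continuous on bounded intervals.

**Necessity.** For $\gamma>C(0)$, let $K_\gamma=\{y\ge0:C(y)\le\gamma\}$, and let $h_\gamma$ be its support function. This set is compact and down-closed, and it contains a positive vector. For $\ell>0$,
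$$
h_\gamma(1/\ell)\ge1\quad\Longrightarrow\quad C^\star(\ell)\le\gamma.\tag{15}
$$
Indeed, take $y\in K_\gamma$ with $s=\sum_iy_i/\ell_i\ge1$, and use the allocation $x=y/(s\ell)$.

*Step 1: steering the policy.* Let $q>0$ satisfy $h_\gamma(q)=1$, and let $y\in\operatorname{conv}K_\gamma$ satisfy $q\cdot y=1$. We prove that
$$
C(\tau y)\le C^\star(\tau/q)\qquad\text{for every }\tau\in(0,1].\tag{16}
$$

Put $\pi=qy\in\Delta$ and fix $0<\eta<1/2$. Split the horizon into two blocks: the first $\lfloor\tau T\rfloor$ slots and the rest. Let $S_t$ be the sum of $x_s-\pi$ over the earlier slots of the block containing $t$. The adversary plays
$$
\ell_t=\frac{\mathbf 1+z_t}q,\qquad z_t=\frac\eta T\big(S_t-(\pi\cdot S_t)\mathbf 1\big).
$$
We have $\|z_t\|_\infty\le2\eta$ and $\pi\cdot z_t=0$. These losses are admissible with $\ell_{\max}=2/\min_iq_i$. Against a deterministic policy, they form a fixed sequence.

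Let bars denote time averages. By Jensen's inequality,
$$
h_\gamma(1/\bar\ell)\ge y\cdot(1/\bar\ell)=\sum_i\frac{\pi_i}{1+\bar z_i}\ge1.
$$
So $C^\star(\bar\ell)\le\gamma$ by (15). Since the regret vanishes, every limit point of the average load $R_T=\frac1T\sum_tx_t\ell_t$ lies in $K_\gamma$. Hence $\limsup_Tq\cdot R_T\le1$.

Let $S'$ and $S''$ be the total sums of $x_t-\pi$ over the two blocks. Expanding their squared norms and using $\|x_t-\pi\|_2^2\le2$, we get
$$
q\cdot R_T-1=\frac\eta{T^2}\sum_t(x_t-\pi)\cdot S_t\ \ge\ \frac\eta{2T^2}\big(\|S'\|_2^2+\|S''\|_2^2-2T\big).
$$
It follows that $S'/T\to0$.

Now keep the first block and replace all later losses by zero. The policy's actions in the first block do not change. Its average load is $\tau y+O(\eta)+o(1)$, and the average loss is $\tau/q+O(\eta)+o(1)$. Let $T\to\infty$ and then $\eta\to0$. Vanishing regret and the continuity of $C$ and $C^\star$ give (16).

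*Step 2: the sublevel sets are convex.* With $\tau=1$, (15) and (16) give $y\in K_\gamma$. Thus $K_\gamma$ contains every point of $\operatorname{conv}K_\gamma$ that maximizes a linear form with positive coefficients.

The Arrow–Barankin–Blackwell theorem [20] states that such points are dense among the coordinatewise maximal points of a compact convex set. Since $K_\gamma$ is closed and down-closed, it equals its convex hull.

*Step 3: the sublevel sets are dilates of one another.* Let $C(0)<\gamma'<\gamma$. Take $q>0$ at which both support functions are differentiable, scaled so that $h_\gamma(q)=1$. Put $y=\nabla h_\gamma(q)$ and $\tau=h_{\gamma'}(q)\in(0,1]$.

By (15) and (16), $\tau y\in K_{\gamma'}$. Since $q\cdot\tau y=h_{\gamma'}(q)$, we have $\tau y=\nabla h_{\gamma'}(q)$. Consequently,
$$\nabla\log h_\gamma=\nabla\log h_{\gamma'}\qquad\text{almost everywhere on }\mathbb R^n_{>0}.$$
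Both logarithms are locally Lipschitz, so $h_{\gamma'}/h_\gamma$ is constant. A compact, convex, down-closed set is determined by its support function on positive vectors. Hence all the sets $K_\gamma$ are dilates of a single set $K$.

*Step 4: conclusion.* Let $N(y)=\inf\{s>0:|y|\in sK\}$, which is a monotone norm. If $y,y'\ge0$ and $N(y)\le N(y')$, then $y\in K_\gamma$ for every $\gamma>C(y')$. Therefore $C(y)\le C(y')$.

It follows that $C=H\circ N$, where $H(s)=C(sy^0)$ for any $y^0\ge0$ with $N(y^0)=1$. This function $H$ is continuous and nondecreasing. ∎
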